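\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Subball Quotients Obtained by Pull-back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}

\newcommand{\pone}{\mathbb{P}^1}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DM}{DM(n,\mu)}
\newcommand{\Spi}{\mathcal{S}_{\pi}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\maketitle

\begin{abstract}
Doran constructs subvarieties $\Spi$ of Deligne--Mostow moduli spaces by pulling back a rank $1$ local system along the members of a Hurwitz space. For Eisenstein and Gaussian weights he gives a sufficient condition for $\Spi$ to be a subball quotient. We give a necessary and sufficient condition, valid for all weights, and we recover the Hurwitz space, up to a rigid factor, from the subball quotient. Outside the Eisenstein and Gaussian cases the solutions fall into seven types, of degree at most $6$. In those two cases we prove a converse: every subball quotient of codimension $1$, other than a collision divisor, is a pull-back, and it is determined by ramification indices. For binary forms of degree $6$, $8$ and $12$ we list these hypersurfaces and compute their degrees. As an application, the ball quotient structure of Heckman and Looijenga for rational elliptic surfaces has an analogue in every geometric genus.
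\end{abstract}

\section{Introduction}

Attach rational weights $\mu_s\in(0,1)$, with sum $2$, to $n$ points of $\pone$. Hypergeometric integrals identify the moduli space of such configurations locally with the complex ball $\B^{n-3}$. When the weights satisfy the condition $\Sigma INT$ of Deligne and Mostow \cite{DM,Mos}, the identification is global:
$$\DM\cong\Gamma\backslash\B^{n-3}.$$
One would like to recognize, in terms of the points themselves, the subvarieties that are covered by smaller balls.

Doran \cite{Dor} found a source of such subvarieties. Fix weights $\nu$ on a finite set $T\subset\pone$ and pull them back by a rational map $\pi$, so that a point $p$ of ramification index $e_p$ receives the weight $e_p\nu_{\pi(p)}$ modulo $\Z$. As $\pi$ moves with fixed ramification over $T$, the points of non-integral weight sweep out a subvariety $\Spi$. The cohomology classes that come from the target confine $\Spi$ to a subball. The main theorem of \cite{Dor} says that if $\mu$ is Eisenstein or Gaussian, and $\Spi$ has the dimension of this subball, then $\overline{\Spi}$ is a subball quotient. Five examples are worked out there, among them the moduli space of rational elliptic surfaces of \cite{HL}. This leaves open whether the condition is necessary, which maps satisfy it, what happens for other weights, and which subball quotients arise. These questions are the subject of this paper.

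Section \ref{sec:HG} recalls the hypergeometric map. We use a form dual to the usual one, in which a subball is the locus where certain classes are represented by holomorphic forms. Nothing in this section is new.

Section \ref{sec:Lat} treats the Hermitian lattices attached to Eisenstein and Gaussian weights. Its main result is an extension theorem for isometries, proved by the method of Eichler and Kneser. It is needed only in Section \ref{sec:EG}.

Section \ref{sec:Pull} contains the criterion. Any $\pi$ is a \emph{reduced} map followed by a rigid cover, and the reduced map has the same $\Spi$. Suppose that $\pi$ is reduced and that $\Spi$ is neither a point nor dense. Theorem \ref{thm:crit} states, for arbitrary $\mu$, that $\Spi$ is totally geodesic if and only if there are exactly three non-integral weights $\nu_t$, their sum is $1$, and
$$e_p\,\nu_{\pi(p)}\le 1\qquad\text{for all }p\in\pi^{-1}(T).$$
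In particular, only hypersurfaces occur. The key fact is that the family has no constant holomorphic classes besides those used by Doran. We see this by differentiating with respect to one critical value, as in Rauch's variational formulas. Theorem \ref{thm:torelli} recovers the Hurwitz space from $\Spi$ and, under $\Sigma INT$, makes it a Zariski open subset of a ball quotient. Theorem \ref{thm:list} lists the solutions: either the target is a Euclidean triangle orbifold, or $\pi$ is of one of seven types.

Section \ref{sec:EG} proves the converse for Eisenstein and Gaussian weights (Theorem \ref{thm:converse}) and completes the classification for equal weights (Theorem \ref{thm:forms}). For binary forms $\Delta$ of degree $12$, the subball quotients of codimension $1$ are the discriminant and one hypersurface $Z_k$ for each $k\ge2$. A general form in $Z_k$ satisfies an identity $A^3+B^2=\Delta C^6$ with $\deg C=k-2$, and
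$$\deg Z_k=\frac{22}{3}\,k^9\prod_{p\mid k}\Big(1-\Big(\frac{-3}{p}\Big)p^{-9}\Big).$$
Here $Z_2$ is the locus of \cite{HL} and \cite{Dor}, whose degree $3762$ appears in Vakil \cite{Vak}. Several ideas in this section are borrowed. Flat metrics and their areas were brought into the subject by Thurston \cite{Thu}. The passage from integral twisted classes to maps onto Euclidean orbifolds was used for plane curves by Cogolludo-Agust\'{\i}n and Libgober \cite{CL}. We compute degrees from Borcherds' modularity theorem, following \cite{MP,LZ}.

Throughout, varieties are complex, and a Hermitian form is linear in its first variable.

\section{Hypergeometric Functions via Twisted Forms}\label{sec:HG}

\subsection{Background on twisted forms}

A \emph{weight system} is a function $\mu:\pone\to(0,1]\cap\Q$ such that $S=\{s:\mu_s<1\}$ is finite and non-empty and $|\mu|=\sum_{s\in S}\mu_s$ is an integer. Thus weight $1$ means trivial local monodromy. Put $n=|S|$. Let $\chi$ be the character of $\pi_1(\pone\setminus S)$ with value $e^{2\pi i\mu_s}$ on a positive loop about $s$. A function or form on the universal cover is \emph{twisted} if each deck transformation $g$ multiplies it by $\chi(g)$.

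Let $W(\mu)$ be the space of twisted $1$-forms that are holomorphic off a finite set and square integrable. Equivalently, in a coordinate $x$ centered at any point $p$, they read $x^{\mu_p-1}f(x)\,dx$ with $f$ holomorphic. The zeros of $f$ are called the zeros of the form. If $\infty\notin S$, these are the forms $A(z)\prod_s(z-s)^{\mu_s-1}dz$ with $A$ a polynomial of degree at most $n-2-|\mu|$. Hence
\begin{equation}\label{eq:zeros}
\dim W(\mu)=n-1-|\mu|,\quad\text{and a non-zero element has } n-2-|\mu| \text{ zeros.}
\end{equation}

An integral $u$ of $\eta\in W(\mu)$ satisfies $g^*u=\chi(g)u+a(g)$. We call this affine representation the \emph{holonomy} of $u$. The cocycle $a$ defines a class $[\eta]$ in $V=H^1(\pone\setminus S,\chi)$. Each cocycle in the class belongs to exactly one integral of $\eta$.

\subsection{Uniformization and subball quotients}

From now on $|\mu|=2$. Let $\M_n$ be the moduli space of $n$ distinct ordered points of $\pone$, and $\M_\mu$ its quotient by the permutations that preserve the weights.

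\begin{Prop}[{\cite[Sections 2 and 3]{DM}}]
The cup product gives $V$ a Hermitian form $\Psi$ of signature $(n-3,1)$. The space $W(\mu)$ embeds in $V$ as a positive definite hyperplane, with $\Psi(\eta,\eta)=\frac i2\int\eta\wedge\bar\eta$. As $S$ moves, $V$ is locally constant, and
$$HG_\mu:S\mapsto W(\mu)$$
is a multi-valued local biholomorphism from $\M_n$ to the ball $\B$ of positive definite hyperplanes of $V$.
\end{Prop}

This is the usual hypergeometric map, because $W(\mu)$ is the annihilator of the class of $\prod_s(z-s)^{-\mu_s}dz$ in the dual cohomology. For a positive definite subspace $N\subset V$, the hyperplanes containing $N$ form a \emph{subball} $\B_N$, of codimension $\dim N$. We write $\B_v$ if $N$ is spanned by $v$.

\begin{Def}
An irreducible subvariety of $\M_\mu$ is \emph{totally geodesic} if a branch of $HG_\mu$ maps some open piece of its preimage in $\M_n$ onto an open subset of a subball.
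\end{Def}

By analytic continuation, the same then holds near every smooth point of the preimage.

Condition $\Sigma INT$ asks that, whenever $s\ne s'$ and $\mu_s+\mu_{s'}<1$, the number $(1-\mu_s-\mu_{s'})^{-1}$ lie in $\Z$, or in $\frac12\Z$ if $\mu_s=\mu_{s'}$. Let $\DM\supset\M_\mu$ be the moduli space of stable configurations, with points of equal weight unordered. Under $\Sigma INT$, the map $HG_\mu$ induces an isomorphism of varieties $\DM\cong\Gamma\backslash\B$, where the monodromy group $\Gamma$ is a lattice \cite{DM,Mos,Thu}. The complement of $\M_\mu$ consists of the \emph{collision divisors}. The subballs above them are the \emph{mirrors}.

\begin{Def}
A \emph{subball quotient} is a closed algebraic subvariety $Z\subset\DM$ that is the image of a subball $\B'$.
\end{Def}

\begin{Lemma}\label{lem:subball}
Assume $\Sigma INT$. The closure $Z$ of a totally geodesic subvariety is a subball quotient. For any subball quotient, the map $\mathrm{Stab}_\Gamma(\B')\backslash\B'\to Z$ is the normalization, and its source has finite volume.
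\end{Lemma}
\begin{proof}
The irreducible components of the preimage of $Z$ in $\B$ form a locally finite family, permuted transitively by $\Gamma$. In either case one of them is a subball $\B'$, which therefore maps onto $Z$. The map in the statement is finite by local finiteness, and it is injective away from the other components. So it is the normalization. The volume is finite because, by the Schwarz lemma, the metric has at most Poincar\'e growth on a smooth Zariski open subset of $Z$.
\end{proof}

Doran's definition also asks that this map be injective. That already fails for rational elliptic surfaces; see Remark \ref{rmk:cross}.

\section{Eisenstein and Gaussian Lattices}\label{sec:Lat}

In this section $n\ge5$ and $\mu$ is \emph{Eisenstein or Gaussian}: its least common denominator $w$ is $3$, $4$ or $6$. Condition $\Sigma INT$ is then automatic. Put
$$\zeta=e^{2\pi i/w},\qquad R=\Z[\zeta],\qquad K=\Q(\zeta),\qquad \theta=1+\zeta,\qquad [j]=\frac{1-\zeta^j}{1-\zeta}.$$

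\subsection{Integral classes}

The classes of $R$-valued cocycles form a free $R$-module $\Lambda_\mu$ with $\Lambda_\mu\otimes_R\C=V$. Every element of $\Gamma$ is induced by an isometry of $\Lambda_\mu$.

\begin{Lemma}\label{lem:rational}
The subball quotients of codimension $1$ are the images of the $\B_v$ with $v\in\Lambda_\mu$ primitive and $\Psi(v,v)>0$. There are infinitely many.
\end{Lemma}
\begin{proof}
If $\B_v$ gives a subball quotient, its stabilizer acts on it with finite covolume. As $\dim\B_v\ge1$, the stabilizer is irreducible on $v^\perp$, by Borel's density theorem. So $\C v$ is its only invariant line, and this line must be defined over $K$. Conversely, a rational positive $v$ defines a finite map of arithmetic quotients, whose image is algebraic by the theory of Baily and Borel. Finally, primitive vectors have unbounded norm.
\end{proof}

\subsection{Ancestral lattices and collisions}

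Let $\Lambda$ be the lattice of $2w$ points of weight $1/w$. For $w=4,6$ these are Doran's ancestral examples. We recall the standard description of $\Lambda$ (see \cite[Section 2.2]{Dor}).

Place the points on a circle, and let $\gamma_i$ be the arc from the $i$th point to the next. By Poincar\'e duality, $\Lambda$ is the locally finite homology modulo torsion. It is generated by the arcs, and the two hemispheres give the relations. An arc has self-intersection $\pm(1+\zeta)/(1-\zeta)$, and adjacent arcs have intersection number a unit times $1/(1-\zeta)$. The common norm of the arcs is positive, since $\gamma_1\perp\gamma_3$. Put
$$h=2\tan(\pi/w)\,\Psi,\qquad Q(x)=h(x,x),\qquad \langle x,y\rangle=\theta\,h(x,y).$$
After we rescale the arcs by units, $\Lambda$ is generated by $\gamma_1,\dots,\gamma_{2w-1}$ with the one relation $\sum_i[i]\gamma_i=0$, and
$$\langle\gamma_i,\gamma_i\rangle=\theta,\qquad\langle\gamma_{i+1},\gamma_i\rangle=-1,\qquad\langle\gamma_i,\gamma_{i+1}\rangle=-\zeta .$$
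The other products vanish. So $Q$ takes integer values and $Q(\gamma_i)=1$. By induction, the determinant of $\langle\ ,\ \rangle$ on $j-1$ consecutive arcs is $[j]$. Since $[2w-1]$ is a unit, the first $2w-2$ arcs are a basis of $\Lambda$, and the pairing $\langle\ ,\ \rangle$ is perfect.

\begin{Prop}[\cite{ACT} for $w=3$, \cite{MY} for $w=4$, \cite{All} for $w=6$]\label{prop:full}
The monodromy group of $2w$ unordered points of weight $1/w$ is the whole projective isometry group of $\Lambda$.
\end{Prop}

Return to $\mu$, and write $\mu_s=j_s/w$. Divide the $2w$ points into consecutive blocks of sizes $j_s$. Let $P\subset\Lambda$ be spanned by the arcs inside the blocks. It is positive definite of rank $2w-n$. Put $\lambda=\theta$ if $w=4$, and $\lambda=2\theta$ otherwise.

\begin{Lemma}\label{lem:P}
The sublattice $P$ is primitive, and $\lambda\Lambda\subset P\oplus P^\perp$.
\end{Lemma}
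\begin{proof}
The module $\Lambda/P$ has $n-1$ generators and one relation. The coefficients of the relation are the $[j]$, with $j$ a partial sum of the $j_s$. The corresponding $\zeta^j$ generate the group $\langle\zeta\rangle$, so these coefficients generate the unit ideal. Hence $\Lambda/P$ is torsion free. For the second claim, the blocks are orthogonal and the determinant $[j_s]$ of each block divides $\lambda$. So the orthogonal projection of $\lambda\Lambda$ to $P\otimes K$ lies in $P$.
\end{proof}

\subsection{Extending isometries}

\begin{Prop}\label{prop:witt}
Let $N\subset\Lambda$ be a primitive positive definite sublattice that contains $P$ with corank $1$. Then every isometry $\phi$ of $N$ onto a primitive sublattice of $\Lambda$ extends to an isometry of $\Lambda$.
\end{Prop}
\begin{proof}
Let $M=N^\perp$. It is indefinite, of rank $n-3\ge2$. We first show that the values of $Q$ on $M$ generate an ideal containing $2$. Let $M^\#$ be the dual of $M$ for $\langle\ ,\ \rangle$. Orthogonal projection maps $\Lambda$ onto $M^\#$ and kills $P$. By Lemma \ref{lem:P}, $\lambda(M^\#/M)$ lies in the image of $P^\perp/M\cong R$, so it is cyclic. As $M$ has rank at least $2$, the first elementary divisor of its Gram matrix must divide $\lambda$. Thus the additive span of $h(M,M)$ contains $(\lambda/\theta)R$. The claim follows, because $\Tr h(x,y)=Q(x+y)-Q(x)-Q(y)$ and $\Tr((\lambda/\theta)R)=2\Z$.

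So for each prime $p$ there is $x\in M$ such that $Q(x)$ divides $2$ in $\Z_p$. Let a subscript $p$ denote tensor product with $\Z_p$. For $c\in R_p$ with $c\bar c=1$ and $c\equiv1\pmod{2\theta}$, the map
\begin{equation}\label{eq:quasi}
y\mapsto y+\frac{c-1}{\theta\,Q(x)}\langle y,x\rangle\,x
\end{equation}
is an isometry of $\Lambda_p$ that fixes $N$ and has determinant $c$.

We now use Witt's theorem in the form proved by First \cite{Fir}: over a semiperfect ring, an isometry between direct summands of a unimodular quadratic space extends to the whole space. It applies to $\Lambda_p$, with the maximal form parameter, because $\langle x,y\rangle=\beta(x,y)+\zeta\overline{\beta(y,x)}$ for a triangular sesquilinear form $\beta$. So $\phi$ extends to an isometry $g_p$ of $\Lambda_p$ for each $p$.

Next we correct the determinants. The reflection $y\mapsto y-\langle y,\gamma_1\rangle\gamma_1$ of $\Lambda$ has determinant $-\zeta$, which generates $(R_2/2\theta)^\times$. Composing $\phi$ and all the $g_p$ with a power of it, we may assume $\det g_2\equiv1\pmod{2\theta}$. For odd $p$ the same congruence is vacuous, except when $w=6$ and $p=3$. There it is automatic, since $\langle\ ,\ \rangle$ is a symplectic form modulo $\theta$. Using (\ref{eq:quasi}), we arrange that $\det g_p=1$ for all $p$.

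By Witt's theorem over $K$, the map $\phi$ extends to some $g\in SU(\Lambda\otimes K)$. We may take $g_p=g$ for almost all $p$. Then $(g^{-1}g_p)_p$ is a finite adelic point of $SU(M)$. This group is simply connected, almost simple and non-compact at infinity, so its rational points are dense in its finite adelic points \cite[Theorem 7.12]{PR}. For a rational point $g'$ close enough to $(g^{-1}g_p)_p$, the isometry $gg'$ preserves every $\Lambda_p$ and extends $\phi$.
\end{proof}

\section{The Criterion for Pull-backs}\label{sec:Pull}

The weights are again arbitrary.

\subsection{Hurwitz spaces and the dimension of $\Spi$}

A \emph{datum} $(T,\nu,\pi)$ consists of a finite set $T\subset\pone$, a weight system $\nu$ equal to $1$ outside $T$, and a rational map $\pi$ of degree $d\ge1$. We allow points of weight $1$ in $T$, and we let $m$ be the number of points with $\nu_t<1$. The pulled-back weights $\mu_p\in(0,1]$ are defined by $\mu_p\equiv e_p\nu_{\pi(p)}\pmod\Z$. We always require $|\mu|=2$.

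Let $\Hpi$ be the connected component of $\pi$ in the space of maps of degree $d$ with the same ramification indices over each point of $T$. Let $\Spi$ be its image in $\M_\mu$. The critical points outside $\pi^{-1}(T)$ are called \emph{free}. Let $\ell$ be their number, counted with multiplicity. Define the \emph{excess}
$$\epsilon=\sum_{p\in\pi^{-1}(T)}\big(e_p\nu_{\pi(p)}-\mu_p\big).$$
Each term is a non-negative integer, and it vanishes exactly when $e_p\nu_{\pi(p)}\le1$.

\begin{Prop}\label{prop:dim}
The space $\Hpi$ is smooth of dimension $\ell+3$. A general member has $\ell$ distinct free critical values, and these are local coordinates transverse to the orbits of $PGL_2$. The locally defined map $\Hpi\to\M_n$ has constant rank $\min(\ell,n-3)$.
\end{Prop}
\begin{proof}
Counting equations and using Riemann--Hurwitz, the dimension is at least $2d+1-\sum_{p\in\pi^{-1}(T)}(e_p-1)=\ell+3$. A tangent vector $\dot\pi$ is determined by the rational vector field $\xi=-(\dot\pi/\partial_z\pi)\,\partial_z$. At $p\in\pi^{-1}(T)$ this field is regular, and its value is the velocity of $p$. Its poles are bounded by the divisor of free critical points. Such fields are the sections of $\mathcal O(\ell+2)$, a space of dimension $\ell+3$. So $\Hpi$ is smooth with this tangent space. Evaluation at $S$ has rank $\min(\ell+3,n)$, which gives the last claim.

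Up to $PGL_2$, only finitely many maps of degree $d$ have given critical values. So a general member has $\ell$ distinct free ones. If a tangent vector there moves none of them, then $\xi$ has no poles and is tangent to the orbit.
\end{proof}

\begin{Lemma}\label{lem:count}
If $\ell\ge1$ then $|\nu|=1$. If $|\nu|=1$ and $m\ge3$, then
\begin{equation}\label{eq:count}
n-4=d(m-3)+\ell+\epsilon .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\bar\nu$ and $\bar\mu$ be the weight systems of the inverse characters. By (\ref{eq:zeros}), $W(\bar\nu)$ has dimension $|\nu|-1$, and non-zero forms in $W(\bar\mu)$ have no zeros. But $\pi^*W(\bar\nu)\subset W(\bar\mu)$, and a pulled-back form vanishes at each free critical point. So $\ell\ge1$ forces $|\nu|=1$.

For (\ref{eq:count}), take $0\ne\eta\in W(\nu)$. It has $m-3$ zeros. The $n-4$ zeros of $\pi^*\eta$ consist of their preimages, the free critical points, and $e_p\nu_{\pi(p)}-\mu_p$ further zeros at each $p\in\pi^{-1}(T)$.
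\end{proof}

\begin{Def}
A datum is \emph{reduced} if $\pi_*:\pi_1(\pone\setminus\pi^{-1}(T))\to\pi_1(\pone\setminus T)$ is onto. It is \emph{tight} if $m=3$, $|\nu|=1$ and $\epsilon=0$.
\end{Def}

Both properties are constant on $\Hpi$. A datum is reduced exactly when $\pi$ is not of the form $\beta\circ\pi'$ with $\deg\beta>1$ and $\beta$ branched only over $T$. A tight map is unramified over the points of $T$ of weight $1$. Deleting these points from $T$ does not change $\overline{\Spi}$ and keeps a reduced datum reduced. So for tight data we take $|T|=3$.

\begin{Lemma}\label{lem:reduce}
Every $\Spi$ comes from a reduced datum.
\end{Lemma}
\begin{proof}
The image of $\pi_*$ has finite index. It defines a cover $\beta:Y\to\pone$ branched only over $T$, with $\pi=\beta\circ\pi'$. Then $Y\cong\pone$, and $(\beta^{-1}(T),\beta^*\nu,\pi')$ is reduced. Deformations of $\pi$ in $\Hpi$ lift through $\beta$. Hence $\Hpi=\beta\circ\mathcal H_{\pi'}$ and $\Spi=\mathcal S_{\pi'}$.
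\end{proof}

\subsection{The smallest subball containing $\Spi$}

In the next two statements the datum is reduced and $\ell\ge1$. Let $\pi_b$, for $b$ in a small polydisc $U$, be a family of general members of $\Hpi$ parametrized by the free critical values $b=(b_1,\dots,b_\ell)$.

\begin{Lemma}\label{lem:descent}
Let $g_b$ be rational functions. Suppose that near some point $g_b=\phi\circ\pi_b$, for a holomorphic germ $\phi$ independent of $b$. Then $\phi$ is rational.
\end{Lemma}
\begin{proof}
The image of $(\pi_b,g_b)$ is an irreducible curve in $\pone\times\pone$. It contains the graph of $\phi$, so it does not depend on $b$. Let $\beta$ be the first projection from its normalization. Every $\pi_b$ factors through $\beta$, so a critical value of $\beta$ is a critical value of every $\pi_b$. The free critical values move, so $\beta$ is branched only over $T$. As the datum is reduced, $\deg\beta=1$.
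\end{proof}

For $\eta\in W(\nu)$ with integral $\Phi$, the holonomy of $\Phi\circ\pi_b$ is independent of $b$. So $N=\pi_b^*W(\nu)$ is a fixed subspace of $V$, of dimension $m-2$, and $HG_\mu(U)\subset\B_N$. This is Doran's linear constraint, and it does not need the datum to be reduced. For reduced data there is no other constraint.

\begin{Prop}\label{prop:span}
The smallest subball containing $HG_\mu(U)$ is $\B_N$.
\end{Prop}
\begin{proof}
Let $v\in V$ lie in $W(\mu)$ for every $b\in U$. We must show that $v\in N$. Fix a cocycle in the class $v$. Let $u_b$ be the multi-valued function with that cocycle and with $du_b\in W(\mu)$. It is holomorphic in $b$, because $W(\mu)$ varies holomorphically. Let $\partial$ be differentiation with respect to $b_i$, with the value of $\pi_b$ held fixed. Since the cocycle is constant, $F=\partial u_b$ is a twisted function.

We bound the order of $F$ at each point $p$. Suppose first that $p$ is not the critical point over $b_i$. Let $y$ be a coordinate on the target centered at $\pi_b(p)$. Then $x=y^{1/e_p}$ is a coordinate at $p$ with $\partial x=0$. If $p\notin S$, it follows that $F$ is holomorphic at $p$. If $p\in S$, then $u_b=c+x^{\mu_p}f(x,b)$ with $f$ holomorphic. Here $c$ is the fixed point of the local holonomy, so it is constant. Hence $F$ has order at least $\mu_p$. At the critical point over $b_i$ we use the coordinate $x=(\pi_b-b_i)^{1/2}$. There $\partial x=-1/(2x)$, so $F$ has at most a simple pole.

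If $F\ne0$, its orders therefore add up to at least $|\mu|-1=1$. But they are the residues of the rational form $dF/F$, and so add up to $0$. Hence $F=0$.

This holds for each $i$. So near an unramified point, $u_b$ is a fixed function of $\pi_b$. Let $\eta$ be any non-zero meromorphic twisted form for $\nu$. Lemma \ref{lem:descent} applies to the rational functions $du_b/\pi_b^*\eta$ and gives $du_b=\pi_b^*(\phi\eta)$ with $\phi$ rational. The form $\phi\eta$ is square integrable because its pull-back is. So $\phi\eta\in W(\nu)$ and $v\in N$.
\end{proof}

\begin{Thm}\label{thm:crit}
Let $(T,\nu,\pi)$ be a datum with $0<\dim\Spi<n-3$.
\begin{enumerate}
\item If the datum is tight, then $\Spi$ is totally geodesic of codimension $1$.
\item If the datum is reduced and $\Spi$ is totally geodesic, then the datum is tight.
\end{enumerate}
In particular, for any $\mu$ satisfying $\Sigma INT$ and any reduced datum as above, $\overline{\Spi}$ is a subball quotient if and only if the datum is tight.
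\end{Thm}
\begin{proof}
By Proposition \ref{prop:dim}, $\dim\Spi=\ell\ge1$. So $d\ge2$ and $|\nu|=1$. If $m\ge3$, then (\ref{eq:count}) gives
$$\dim\B_N-\dim\Spi=(n-m-1)-\ell=(d-1)(m-3)+\epsilon .$$
This vanishes exactly for tight data, and then $\B_N$ has codimension $1$. This proves the first claim. Suppose now that the datum is reduced and $\Spi$ is totally geodesic. By Proposition \ref{prop:span}, $\dim\Spi=\dim\B_N$. This excludes $m=2$, where $\B_N=\B$. So $m\ge3$, and the datum is tight.
\end{proof}

A tight datum has $\dim\Spi=\ell=n-4$, so the theorem applies to it as soon as $n\ge5$.

\subsection{Recovering the Hurwitz space}

For a tight datum, let $\mathrm{Hur}_\pi$ be the quotient of $\Hpi$ by $PGL_2$ acting on the source and by the finite group of automorphisms of the target that preserve $\nu$ and $\Hpi$. If we order $S$ and fix three of its points, $\mathrm{Hur}_\pi$ appears as a finite quotient of a smooth quasi-projective variety. So it is normal.

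\begin{Thm}\label{thm:torelli}
Let $(T,\nu,\pi)$ and $(T',\nu',\pi')$ be reduced tight data with the same weights $\mu$, where $n\ge5$. If $\overline{\Spi}=\overline{\mathcal S_{\pi'}}$, then an automorphism $\phi$ of the target carries $\nu$ to $\nu'$ and satisfies $\mathcal H_{\pi'}=\phi\circ\Hpi$. Moreover, $\mathrm{Hur}_\pi$ is a Zariski open subset of the normalization of $\overline{\Spi}$. Under $\Sigma INT$, it is thus a Zariski open subset of a ball quotient of dimension $n-4$.
\end{Thm}
\begin{proof}
Both Hurwitz spaces, modulo $PGL_2$, have the dimension of $\Spi$. Take a general configuration in $\Spi$ and any map above it in each space. By Proposition \ref{prop:dim}, these extend to families $\pi_b$ and $\pi'_b$ of general members, over a common open set $U$, with the same weighted configurations.

Let $\Phi$ and $\Phi'$ be integrals of generators of $W(\nu)$ and $W(\nu')$. The classes of $d(\Phi\circ\pi_b)$ and $d(\Phi'\circ\pi'_b)$ define the same subball, so they are proportional. Hence
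$$\Phi'\circ\pi'_b=A_b\circ\Phi\circ\pi_b$$
with $A_b$ an affine map of $\C$. It conjugates one holonomy to the other, and neither holonomy depends on $b$. Since the classes are non-zero, each holonomy group contains rotations with different centers, and so has trivial centralizer. Therefore $A_b$ is constant.

Locally, then, $\pi'_b=\phi\circ\pi_b$ for a fixed germ $\phi$. It is rational by Lemma \ref{lem:descent}, and by symmetry it has degree $1$. It carries $\nu$ to $\nu'$ because $\phi^*d\Phi'$ is a multiple of $d\Phi$. This proves the first claim.

Taking the two data equal, we see that $\mathrm{Hur}_\pi\to\overline{\Spi}$ is birational. Its fibers are finite by Proposition \ref{prop:dim}. Zariski's main theorem and Lemma \ref{lem:subball} give the rest.
\end{proof}

\subsection{The list of tight data}

Call $\nu$ \emph{Euclidean} if it is one of
$$\nu^3=(\tfrac13,\tfrac13,\tfrac13),\qquad\nu^4=(\tfrac12,\tfrac14,\tfrac14),\qquad\nu^6=(\tfrac12,\tfrac13,\tfrac16).$$
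The three fibers of $\pi$ over $T$ are cut out by three coprime binary forms with sum zero, and these forms determine $\pi$.

\begin{Thm}\label{thm:list}
A tight datum either has Euclidean $\nu$ or is of one of the following types.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
d&\nu&\text{fibers over }T\\\hline
2&(x,y,z)&H_2+F_2+G_2=0\\
3&(\frac12,x,y)&A_1^2H_1+F_3+G_3=0\\
3&(\frac13,x,y)&A_1^3+F_3+G_3=0\\
4&(\frac12,x,y)&A_2^2+F_4+G_4=0\\
4&(\frac13,\frac14,\frac5{12})&A_1^3H_1+B_1^4+F_4=0\\
5&(\frac12,\frac15,\frac3{10})&A_2^2H_1+B_1^5+F_5=0\\
6&(\frac12,\frac15,\frac3{10})&A_3^2+B_1^5H_1+F_6=0
\end{array}
$$
Here subscripts are degrees and $|\nu|=1$. The forms $A,B$ are squarefree and prime to the others. A root of $F$, $G$ or $H$ over $t$ has multiplicity less than $1/\nu_t$, and these roots make up $S$. Conversely, every such identity gives a tight datum.
\end{Thm}
\begin{proof}
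Suppose that $m=3$, $|\nu|=1$, and $e_p\nu_{\pi(p)}\le1$ over $T$. Let $k_j$ be the number of points over $t_j$ with $e_p\nu_j=1$. The sum of all $e_p\nu_{\pi(p)}$ over $T$ is $d$. So $|\mu|=2$ if and only if
$$k_1+k_2+k_3=d-2 .$$
This gives the converse. If $k_j>0$, then $a_j=1/\nu_j$ is an integer and $a_jk_j\le d$. If all $k_j$ are positive, $\nu$ is therefore Euclidean. If all vanish, $d=2$. If only $k_1$ is positive, then $d\ge3$ and $a_1(d-2)\le d$. So $(a_1,d)$ is $(2,3)$, $(3,3)$ or $(2,4)$.

Suppose finally that exactly $k_1$ and $k_2$ are positive, with $a_1\le a_2$. From $d-2\le d\nu_1+d\nu_2$ we get $d\nu_3\le2$. As $a_2\le d$, this gives $a_2(1-1/a_1)\le3$. The only non-Euclidean solutions with $\nu_3>0$ are $(a_1,a_2)=(3,4)$ and $(2,5)$. The bounds $a_2\le d\le2/\nu_3$ give $d=4$ in the first case and $d=5,6$ in the second. In each, $k_2=1$ and $k_1=d-3$.
\end{proof}

Every row occurs with $F,G,H$ squarefree, since a general member of a pencil without base points is squarefree. The last three rows then give subball quotients for the weights
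$$\tfrac1{12}(4,5,5,5,5),\qquad\tfrac1{10}(5,3,3,3,3,3),\qquad\tfrac1{10}(2,3,3,3,3,3,3).$$
These satisfy $\Sigma INT$ and are neither Eisenstein nor Gaussian.

\begin{Cor}
If $\mu$ is neither Eisenstein nor Gaussian, then only finitely many of the subvarieties $\overline{\Spi}$ with $0<\dim\Spi<n-3$ are totally geodesic.
\end{Cor}
\begin{proof}
By Lemma \ref{lem:reduce} and Theorem \ref{thm:crit} we may take the datum tight. It is not Euclidean, so $d\le6$. Each $\nu_t$ equals some $\mu_p/e_p$, which leaves finitely many choices of $\nu$, and hence of $\Hpi$.
\end{proof}

\section{Eisenstein and Gaussian Pull-backs}\label{sec:EG}

We return to the assumptions and notation of Section \ref{sec:Lat}.

\subsection{Every subball divisor is a pull-back}

Let $\Theta$ be the group of maps $u\mapsto\zeta^ju+a$ with $a\in R$. The quotient $\C/\Theta$ is a $\pone$ with a set $T$ of three cone points. Their orders are the reciprocals of the weights $\nu^w$, and $du$ generates $W(\nu^w)$.

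Let $(T,\nu^w,\pi)$ be a datum with weights $\mu$. The holonomy of $u\circ\pi$ lies in $\Theta$. So $v(\pi)=[\pi^*du]$ lies in $\Lambda_\mu$, and
\begin{equation}\label{eq:area}
\Psi(v(\pi),v(\pi))=d\cdot\mathrm{area}(\C/\Theta)=\frac dw\sin\frac{2\pi}w .
\end{equation}
Call $\pi$ \emph{indivisible} if $v(\pi)$ is a primitive vector. A reduced map is indivisible. Indeed its holonomy group is all of $\Theta$, whereas $v(\pi)\in c\Lambda_\mu$ forces the translations in that group to lie in $cR$.

\begin{Thm}\label{thm:converse}
Let $\mu$ be Eisenstein or Gaussian, with $n\ge5$.
\begin{enumerate}
\item Every subball quotient of codimension $1$ in $\DM$, other than a collision divisor, is $\overline{\Spi}$ for an indivisible tight datum $(T,\nu^w,\pi)$.
\item Two such data with the same ramification indices over each point of $T$ give the same subball quotient.
\end{enumerate}
\end{Thm}
\begin{proof}
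1. By Lemma \ref{lem:rational}, the subball quotient $Z$ is the image of $\B_v$ with $v$ primitive. At any point of $Z\cap\M_\mu$, for a suitable branch of $HG_\mu$, the class $v$ is represented by some $\eta\in W(\mu)$. One integral of $\eta$ has holonomy in $\Theta$, and it has finite limits at $S$. So it descends to a rational map $\pi:\pone\to\C/\Theta$ with $\pi^*du=\eta$. This datum has weights $\mu$ and is indivisible.

Thus $Z\cap\M_\mu$ is covered by countably many $\Spi$ with $\pi$ indivisible, and $Z\subset\overline{\Spi}$ for one of them. By (\ref{eq:count}), $\dim\Spi\le\ell=n-4-\epsilon$. So $\epsilon=0$ and $Z=\overline{\Spi}$.

2. Given $\pi$, replace each $s\in S$ by $j_s$ points of weight $1/w$ in a small disc $D_s$. The monodromy around $\partial D_s$ is non-trivial. So the Mayer--Vietoris sequence gives an orthogonal decomposition
$$\Lambda\otimes_R\C=V\oplus\bigoplus_sV_s,\qquad\bigoplus_sV_s=P\otimes_R\C,$$
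where $V_s$ is the cohomology of $D_s$ minus its $j_s$ points.

The holonomy of $u\circ\pi$ around $s$ is conjugate in $\Theta$ to $g_t^{e_s}$, where $g_t$ is the holonomy of $u$ around $t=\pi(s)$. For each pair $(t,e_s)$, fix once and for all a factorization of $g_t^{e_s}$ into $j_s$ elements of $\Theta$ with linear part $\zeta$. Conjugates of these factorizations extend the holonomy to the sphere with $2w$ punctures. We obtain a vector $\tilde v\in\Lambda$. Its component in $V$ is $v(\pi)$, whose norm is given by (\ref{eq:area}). Its component in $V_s$ depends only on $(t,e_s)$, up to a power of $\zeta$.

Hence the isometry class of the positive definite lattice $N=P+R\tilde v$ depends only on the ramification indices. By Lemma \ref{lem:P}, projection to $V$ embeds $\Lambda/P$ in $\Lambda_\mu$. Since $v(\pi)$ is primitive, so is $N$. By Propositions \ref{prop:full} and \ref{prop:witt}, the image of $\B_N$ in the moduli space of $2w$ points also depends only on the indices.

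That moduli space contains $\M_\mu$ as a collision stratum. When the points in each $D_s$ collide, the hypergeometric map tends to the hyperplane $W(\mu)\oplus(P\otimes_R\C)$; see \cite{DM} and \cite[Section 3.2]{Dor}. So the image of $\B_N$ contains an open piece of $\Spi$. Both are irreducible of dimension $n-4$. The image of $\B_N$ is therefore the closure of $\Spi$.
\end{proof}

For unequal weights we do not list the ramification indices that occur; the subball quotients are then parametrized by the orbits of vectors in Lemma \ref{lem:rational}. For equal weights we now give the complete list.

\subsection{Equal weights: binary forms of degree $6$, $8$ and $12$}

Let $n=2w$ and let all weights be $1/w$. Then $\DM$ is the moduli space of stable binary forms of degree $n$. The \emph{degree} of a hypersurface in it is that of the corresponding hypersurface in $\mathbb P^n$. Let $\psi$ be the quadratic character of $K$.

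\begin{Thm}\label{thm:forms}
The subball quotients of codimension $1$ are the discriminant $Z_1$ and one hypersurface $Z_k$ for each $k\ge2$. Every reduced tight datum with these weights has $\nu=\nu^w$. Those giving $Z_k$ are exactly those of degree $k$, $2k$ or $6k$, for $n=6$, $8$ or $12$ respectively, and they exist for all $k\ge2$. For $k\ge2$,
$$\deg Z_k=\frac{(n-1)(w-2)}{w}\;c_k\;k^{n-3}\prod_{p\mid k}\big(1-\psi(p)\,p^{3-n}\big),$$
where $c_k=\frac23$ if $n=6$ and $3\mid k$, $c_k=\frac54$ if $n=8$ and $2\mid k$, and $c_k=1$ otherwise.
\end{Thm}
\begin{proof}
\emph{Orbits.} Since $[w]=0$, the first $w-1$ arcs span a degenerate sublattice. So there is a primitive $x$ with $Q(x)=0$. Choose $y$ with $\langle x,y\rangle=1$. For $j\in\Z$ the vector $y+jx$ is primitive, and $Q(y+jx)=Q(y)+j$ because $\Tr(1/\theta)=1$. So there are primitive vectors $v$ with $Q(v)=k$ for every $k\ge1$. By Proposition \ref{prop:witt}, with $P=0$, they form a single orbit. Let $Z_k$ be the image of $\B_v$. By Lemma \ref{lem:rational} and Proposition \ref{prop:full}, these are all the subball quotients of codimension $1$. The subball $\B_{\gamma_1}$ is a mirror, so $Z_1$ is the discriminant.

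\emph{Maps.} For $k\ge2$, the hypersurface $Z_k$ comes from a reduced tight datum, by Theorem \ref{thm:converse}, Lemma \ref{lem:reduce} and Theorem \ref{thm:crit}. In any reduced tight datum with these weights, each $e_p\nu_t$ is $1/w$ or $1$. So the $1/\nu_t$ are integers. Since $\pi_*$ is onto, $\nu$ and $\mu$ have the same least common denominator. Hence $\nu=\nu^w$, and $v(\pi)$ is primitive. By (\ref{eq:area}), $Q(v(\pi))$ is $d$, $d/2$ or $d/6$ respectively.

\emph{A degree function.} An algebraic $\Gamma$-invariant divisor on $\B$ comes from a $\Q$-divisor on $\DM$. Pull this back to the stable locus of $\mathbb P^n$, whose complement has codimension at least $2$, and take its degree. Extend this function by averaging to divisors invariant under a subgroup of finite index. The divisor of a meromorphic automorphic form, with character of finite order, has degree proportional to its weight. Indeed, a ratio of suitable powers of the norms of two such forms is a rational function on $\mathbb P^n$.

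Let $\delta_k$ be the degree of the reduced preimage of $Z_k$ in $\B$. For $k\ge2$ we have $\delta_k=\deg Z_k$, because $HG_\mu$ is a submersion on squarefree forms. A mirror is cut out by the integral of $\prod_s(z-s)^{-1/w}dz$ between two colliding roots. This vanishes like the power $\frac12-\frac1w$ of the discriminant, which has degree $2n-2$. So $\delta_1=(n-1)(w-2)/w$.

Let $a_k$ be the degree of $\sum\B_x$, the sum taken over all $x\in\Lambda$ with $Q(x)=k$. Each $x$ is a multiple of a primitive vector, so
\begin{equation}\label{eq:dirichlet}
\sum_{k\ge1}a_kk^{-s}=|R^\times|\,\zeta_\Q(s)\,L(s,\psi)\sum_{k\ge1}\delta_kk^{-s},
\end{equation}
where $\zeta_\Q$ is the Riemann zeta function.

\emph{Modularity.} Put $\kappa=n-2$. As a $\Z$-lattice with bilinear form $\Tr h$, $\Lambda$ is even of signature $(2\kappa-2,2)$. Its dual is $\Lambda^*=\theta\mathfrak d^{-1}\Lambda$, where $\mathfrak d$ is the different of $K$. So it has level $r=3,2,1$ for $w=3,4,6$, and $|\Lambda^*/\Lambda|=r^\kappa$. The ball is a linear section of the associated domain of type IV, and the divisor $x^\perp$ of that domain restricts to $\B_x$.

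For $\alpha\in\Lambda^*/\Lambda$ and $k>0$, let $y_{k,\alpha}$ be the sum of the $x^\perp$ with $x\in\alpha$ and $Q(x)=k$. We use the following theorem of Borcherds \cite[Theorem 4.5]{Bor}, completed by McGraw \cite{McG}. Suppose that a linear function $\deg$ on the span of the $y_{k,\alpha}$ is proportional to the weight on divisors of automorphic forms. Then, for some constant $a_0$, the series
$$a_0\mathbf e_0+\sum_{k,\alpha}\deg(y_{k,\alpha})\,q^k\,\mathbf e_\alpha=\sum_\alpha f_\alpha\mathbf e_\alpha$$
is a holomorphic modular form of weight $\kappa$ for the Weil representation of $\Lambda$.

Apply this to our degree function, after restriction to $\B$. The signature $2\kappa-4$ is divisible by $4$ and $r^\kappa$ is a square. So $f_0=\sum_{k\ge0}a_kq^k$ is a modular form for $\Gamma_0(r)$ with trivial character. Moreover
\begin{equation}\label{eq:S}
\tau^{-\kappa}f_0(-1/\tau)=(-1)^w\,r^{-\kappa/2}\sum_\alpha f_\alpha(\tau).
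\end{equation}
There are no cusp forms for $(\kappa,r)=(4,3)$, $(6,2)$ or $(10,1)$. So $f_0$ is a combination of the Eisenstein series $E_\kappa(\tau)$ and $E_\kappa(r\tau)$. Comparing constant terms in (\ref{eq:S}), we find that $f_0$ is a multiple of $E_\kappa(\tau)+cE_\kappa(r\tau)$, with $c=-9$, $8$, $0$ respectively. Substituting in (\ref{eq:dirichlet}) gives
$$\sum_{k\ge1}\delta_kk^{-s}=\delta_1\,(1+c\,r^{-s})\,\frac{\zeta_\Q(s-n+3)}{L(s,\psi)} .$$
Reading off coefficients yields the formula.
\end{proof}

The first values are as follows.
$$
\begin{array}{c|rrr}
&\deg Z_2&\deg Z_3&\deg Z_4\\\hline
n=6&15&30&120\\
n=8&140&854&4480\\
n=12&3762&144342&1926144
\end{array}
$$

\begin{Rmk}
Doran's five examples are loci of forms $A^a+B^b$ of degree $n$. Factoring $A^a+B^b$ shows that $(a,b,n)=(3,3,6)$, $(6,2,6)$ and $(4,2,8)$ are not reduced. They give the hypersurfaces of degrees $15$, $30$ and $140$. The case $(3,2,12)$ gives the one of degree $3762$, and $(4,4,4)$ gives a point. These four degrees can be checked independently. The first is that of the skew invariant of sextics, and the last is in \cite{Vak}. The other two hypersurfaces consist of the products $FG$, with $\deg F=\deg G$, such that the pencil of $F$ and $G$ contains a cube, respectively a square. Their degrees $10\cdot3$ and $35\cdot4$ are the number of ways to halve the roots times the degree of the variety of cubes or squares.
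\end{Rmk}

\begin{Rmk}\label{rmk:cross}
Take $n=12$. The vectors $v=\gamma_1+\gamma_3$ and $v'=\gamma_5+\gamma_7$ have norm $2$ and span a primitive sublattice with no vector of norm $1$. So a general point of the $7$-ball $\B_v\cap\B_{v'}$ lies on no mirror. Its stabilizer is trivial, since squarefree forms with automorphisms have at most $5$ moduli. Two branches of $Z_2$ therefore cross at its image, and the normalization of $Z_2$ is not injective.
\end{Rmk}

\subsection{Moduli spaces of elliptic surfaces}

For $g\ge0$, consider elliptic surfaces over $\pone$, with a section, whose singular fibers are twelve of type $I_1$ and $2g$ of type $I_6$. They have geometric genus $g$. Let $\mathcal E_g$ be the moduli space of those whose monodromy maps onto $PSL_2(\Z)$. For $g=0$ these are rational elliptic surfaces, for which the ball quotient structure is due to Heckman and Looijenga \cite{HL}.

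\begin{Cor}
For every $g\ge0$ the space $\mathcal E_g$ is irreducible. A dense open subset of it is a Zariski open subset of an $8$-dimensional ball quotient, namely the normalization of $Z_{2g+2}$ for $n=12$. A general surface in $\mathcal E_g$ is determined by the positions of its twelve nodal fibers.
\end{Cor}
\begin{proof}
Weierstrass models of surfaces with these fibers are given by coprime forms $A,B$, of degrees $4g+4$ and $6g+6$, with
$$A^3+B^2=\Delta C^6,\qquad\deg\Delta=12,\qquad \Delta C\text{ squarefree}.$$
The surface is determined by its $J$-map $\pi=A^3/(\Delta C^6)$, which has degree $6(2g+2)$. Give $0,1,\infty$ the weights $\frac13,\frac12,\frac16$. The pulled-back weights are $\frac16$ at the roots of $\Delta$ and $1$ elsewhere. The datum is tight exactly when $AB$ is squarefree, and every tight map with this degree and these weights arises in this way.

Each fiber of type $I_6$ imposes at most $5$ conditions. So every component of $\mathcal E_g$ has dimension at least $(10g+8)-10g=8$. By (\ref{eq:count}), the maps that are not tight depend on $\ell=8-\epsilon\le7$ moduli. Hence the tight ones are dense in $\mathcal E_g$.

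A reduced map has monodromy onto $PSL_2(\Z)$. Conversely, suppose a tight map factors through a non-trivial cover branched only over $T$. The indices of that cover over $0$ and $1$ divide $3$ and $2$. So it corresponds to a proper subgroup of $PSL_2(\Z)$, which contains the monodromy.

Thus a dense open subset of $\mathcal E_g$ is the space of reduced tight maps of degree $6(2g+2)$ with these weights, modulo $PGL_2$. No non-trivial automorphism of the target preserves $\nu^6$. By Theorems \ref{thm:forms} and \ref{thm:torelli}, this space is a single non-empty $\mathrm{Hur}_\pi$, and the map sending a surface to $\Delta$ embeds it as a Zariski open subset of the normalization of $Z_{2g+2}$.
\end{proof}

\begin{thebibliography}{McG}

\bibitem[All]{All} D. Allcock, \emph{The Leech lattice and complex hyperbolic reflections}, Invent. Math. 140 (2000).

\bibitem[ACT]{ACT} D. Allcock, J. Carlson and D. Toledo, \emph{Hyperbolic geometry and the moduli space of real binary sextics}, in: Arithmetic and Geometry around Hypergeometric Functions, Progr. Math. 260, Birkh\"auser, 2007.

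\bibitem[Bor]{Bor} R. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999); corrected version, arXiv:alg-geom/9710002.

\bibitem[CL]{CL} J. I. Cogolludo-Agust\'{\i}n and A. Libgober, \emph{Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves}, J. Reine Angew. Math. 697 (2014).

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

\bibitem[Dor]{Dor} B. R. Doran, \emph{Hurwitz spaces and moduli spaces as ball quotients via pull-back}, arXiv:math/0404363.

\bibitem[Fir]{Fir} U. A. First, \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra 219 (2015); arXiv:1408.0522.

\bibitem[HL]{HL} G. Heckman and E. Looijenga, \emph{The moduli space of rational elliptic surfaces}, Adv. Stud. Pure Math. 36 (2002).

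\bibitem[LZ]{LZ} Z. Li and L. Zhang, \emph{Modular forms and special cubic fourfolds}, Adv. Math. 245 (2013).

\bibitem[MY]{MY} K. Matsumoto and M. Yoshida, \emph{Configuration space of 8 points on the projective line and a 5-dimensional Picard modular group}, Compositio Math. 86 (1993).

\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, Clay Math. Proc. 18 (2013).

\bibitem[McG]{McG} W. J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003).

\bibitem[Mos]{Mos} G. D. Mostow, \emph{Generalized Picard lattices arising from half-integral conditions}, Publ. Math. IH\'ES 63 (1986).

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[Thu]{Thu} W. P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998).

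\bibitem[Vak]{Vak} R. Vakil, \emph{Twelve points on the projective line, branched covers, and rational elliptic fibrations}, Math. Ann. 320 (2001).

\end{thebibliography}

\end{document}
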